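\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
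\newcommand{\an}{\mathrm{an}}

\begin{document}

\title{Smash-nilpotence with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the nilpotence theorem of Voevodsky and Voisin for algebraically
trivial cycles fails integrally over every field that admits a discrete
valuation. For curves of genus $g$, the primes that have to be inverted are
exactly those up to $g+1$. The obstruction comes from Galois fixed points on
Berkovich spaces. We prove that it is the only obstruction for zero-cycles on
$p$-adic varieties with strictly semi-stable reduction, in every dimension and
at every prime, including $p$.
\end{abstract}

\maketitle

\section{Introduction}

A class $z$ in the Chow group of a smooth projective variety $X$ over a field
$k$ is \emph{smash-nilpotent} if its exterior power
$z^{\times n}\in \CH(X^n)$ vanishes for some $n$. Voevodsky \cite{Voe} and
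Voisin \cite{Voi1} proved that algebraically trivial cycles are smash-nilpotent
with rational coefficients. Their proofs pass through symmetric powers of a
curve, and this introduces denominators.

Over an algebraically closed field the denominators can be removed, because
algebraically trivial cycles form a divisible group. The integral statement is
needed for instance in Voisin's work on decompositions of the diagonal
\cite{Voi2}. It also holds over finite fields, cf.\ \cite{Kahn}. Over $\R$ it is
false: the difference of two points on different components of the real locus of
a curve is not smash-nilpotent, cf.\ \cite{CTI}.

The real example is detected by \'etale cohomology, and this is only possible
because $\R$ has infinite cohomological dimension. Indeed, if $z$ is
algebraically trivial, then the class of $z^{\times n}$ in \'etale cohomology
with finite coefficients lies in the $n$-th step of the Hochschild--Serre
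filtration. It therefore vanishes once $n$ exceeds the cohomological dimension
of $k$. Over $p$-adic fields, further evidence for integral nilpotence comes from
the work of Raskind--Spiess \cite{RS} on products of curves whose Jacobians have
split semi-ordinary reduction. As far as we know, it was open whether the
nilpotence theorem holds integrally over $\Q_p$, $\Q(i)$, $\C(t)$ or $\C((t))$.

\subsection{Main result}
The answer is negative for all of these fields.

\begin{theorem}\label{thm:main}
Let $k$ be a field that admits a discrete valuation and let $m\geq 2$. There are
a smooth projective curve $C$ of genus $m-1$ over $k$ and points
$x_0,x_1\in C(k)$ such that, for every $n\geq 1$, the class
$(x_1-x_0)^{\times n}$ has order $m$ in $\CH_0(C^n)/m$.
\end{theorem}

\begin{corollary}\label{cor:fg}
Let $k$ be a finitely generated field. All algebraically trivial cycles on smooth
projective $k$-varieties are smash-nilpotent if and only if $k$ is finite.
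\end{corollary}

We also determine which primes are needed in the denominators.

\begin{theorem}\label{thm:generic}
Let $k_0$ be a field, let $g\geq 1$, and let $(C,x_0,x_1)$ be the generic
two-pointed curve of genus $g$, defined over $k_0(M_{g,2})$. For every
$n\geq g+1$, the order of $(x_1-x_0)^{\times n}\in\CH_0(C^n)$ is a multiple of
$\lcm(1,\dots ,g+1)$ and a divisor of $(g+1)!$.
\end{theorem}

The order is thus $2$ in genus one and $6$ in genus two. In general, its prime
factors are exactly the primes $\ell\leq g+1$.

\subsection{A nilpotence criterion}
Over $p$-adic fields we can say precisely which zero-cycles are smash-nilpotent.
Let $k$ be a finite extension of $\Q_p$ and let $X$ be a smooth projective
$k$-variety with a projective strictly semi-stable model. The absolute Galois
group of $k$ acts on the dual complex $\Delta$ of the geometric special fibre
through a finite cyclic group $\Pi\subset \Aut(\Delta)$, and there is a natural
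map $\rho:X(\overline k)\to \Delta$. For a zero-cycle $z$ on $X$ and a subset
$A\subset \Delta$, let $\deg_A(z)$ be the degree of the part of
$z_{\overline k}$ that $\rho$ sends to $A$. We call $z$ \emph{smash-nilpotent
modulo $\ell$} if some $z^{\times n}$ is divisible by $\ell$ in $\CH_0(X^n)$.

\begin{theorem}\label{thm:criterion}
In the above notation, the following are equivalent for any zero-cycle $z$ on $X$
and any prime $\ell$:
\begin{enumerate}
\item $z$ is smash-nilpotent modulo $\ell$;\label{item:nil}
\item $\deg_A(z)\equiv 0 \bmod \ell$ for every $\ell$-subgroup $H\subset \Pi$
(including $H=1$) and every connected component $A$ of the fixed locus
$\Delta^H$.\label{item:deg}
\end{enumerate}
Moreover, $z$ is smash-nilpotent if and only if (\ref{item:deg}) holds for all
primes $\ell$.
\end{theorem}

The case $\ell=p$ is included, and there is no ordinarity assumption. For
instance, if $X$ has good reduction, or more generally if $\Pi$ is trivial, then
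every zero-cycle of degree zero on $X$ is smash-nilpotent.

\subsection{Zero-cycles modulo norms}
For a smooth projective real variety $X$, Colliot-Th\'el\`ene and Ischebeck
\cite{CTI} identified the quotient of $\CH_0(X)$ by the norms from $\C$ with
$(\Z/2)^{\pi_0(X(\R))}$. The case of curves goes back to Witt \cite{Witt}.
Theorem \ref{thm:criterion} rests on a $p$-adic counterpart, in which $\Delta^H$
plays the role of the real locus. For a variety $Y$ over a field $F$, let
$N(Y)\subset \CH_0(Y)$ be the subgroup generated by the norms from all finite
extensions $F'\neq F$.

\begin{theorem}\label{thm:norms}
Let $k$ and $X$ be as in Theorem \ref{thm:criterion}. Let $F/k$ be an algebraic
extension whose absolute Galois group is a nontrivial pro-$\ell$ group, and let
$H\subset \Pi$ be the image of that group. Then the maps $\deg_A$ induce an
isomorphism
$$
\CH_0(X_F)/N(X_F)\stackrel{\sim}\longrightarrow (\Z/\ell)^{\pi_0(\Delta^H)} .
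$$
\end{theorem}

\subsection{Outline of the argument}
Suppose that the Berkovich space of $X$ is cut into two open pieces by a closed
subset on which all finite Galois orbits have cardinality divisible by $m$. The
slope formula shows that the degree of a zero-cycle on one of the pieces is,
modulo $m$, invariant under rational equivalence. These partial degrees are
multiplicative under exterior products, and this gives Theorems \ref{thm:main}
and \ref{thm:generic}.

When the cut comes from two components of a special fibre that meet only in
points of degree divisible by $m$, the invariance is an instance of Fulton's
specialization map \cite[\S 20.3]{Ful}. The analytic formulation also covers
algebraically closed residue fields. Zero-cycles over $p$-adic fields that escape
cohomological invariants were found by Parimala--Suresh \cite{PS}, and
zero-cycles were related to the special fibre in general, away from $p$, by
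Saito--Sato \cite{SS}. For a different torsion invariant of cycles on powers of
a curve that is read off from the dual graph, see Shnidman--Sweeting \cite{ShS}.

For Theorem \ref{thm:criterion}, we pass to an algebraic extension $F$ that is
maximal among those over which $z$ is not smash-nilpotent modulo $\ell$. The
projection formula then shows that $z_F$ is not a sum of norms. This reduction is
modelled on the induction over subgroups that is used to detect nilpotence in
group cohomology, cf.\ \cite{QV}. It leaves us with Theorem \ref{thm:norms},
which we reduce to curves. The main step there is to move a line bundle that is
trivial on the special fibre away from all $F$-points, see Lemma
\ref{lem:trivial}.

\section{Preliminaries}

\subsection{Conventions}
Varieties and curves are geometrically integral unless stated otherwise. Chow
groups have integral coefficients. We write $G_k=\Aut(\overline k/k)$. For a
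finite extension $F'/F$, the norm $\Nm:\CH_0(X_{F'})\to \CH_0(X_F)$ is the proper
pushforward. It satisfies the projection formula
\begin{align}\label{eq:projection}
\Nm(u)\times z=\Nm(u\times z_{F'}) .
\end{align}

A valued field is a field $k$ with a nontrivial non-archimedean absolute value.
Its valuation ring and residue field are $\OO_k$ and $\kappa_k$. It is henselian
if the absolute value extends uniquely to $\overline k$. Algebraic extensions of
complete fields are henselian.

\subsection{Analytic curves}\label{subsec:curves}
Let $k$ be a henselian valued field and let $\Omega$ be the completion of
$\overline k$. For a projective $k$-scheme $X$, we denote by $X^{\an}$ the
Berkovich space of $X_\Omega$. It contains $X(\overline k)$, and $G_k$ acts on it
by homeomorphisms.

Let $D$ be a smooth projective curve over $k$, not necessarily geometrically
connected. Let $S\subset D(\overline k)$ be a finite $G_k$-stable set with at
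least three points on each geometric component. By \cite[Theorem 4.22]{BPR}, the
pair $(D_\Omega,S)$ has a unique stable vertex set. Adding $S$ to the associated
skeleton gives a finite metric graph $\Sigma\subset D^{\an}$, in which each point
of $S$ is a vertex at the end of an edge of infinite length. By uniqueness,
$G_k$ acts on $\Sigma$ by isometric graph automorphisms.

Let $f$ be a nonzero rational function on $D$ with zeros and poles in $S$. The
slope formula \cite[Theorem 5.15]{BPR} states that $-\log|f|$ is affine on each
oriented edge $e$ of $\Sigma$, with slope $\mu(e)\in \Z$, and that for every
vertex $v$,
\begin{align}\label{eq:slope}
\sum_{e \text{ starting at } v}\mu(e)=
\begin{cases}
-\ord_v(f) & \text{if } v\in S,\\
0 & \text{otherwise.}
\end{cases}
\end{align}

\subsection{Dual complexes}\label{subsec:dual}
Let $k$ be a complete discretely valued field with uniformizer $\pi$. A flat
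projective $\OO_k$-scheme $\mathcal X$ is \emph{strictly semi-stable} if it is
regular, its generic fibre $X$ is smooth, and its special fibre is a reduced
normal crossing divisor such that the irreducible components and all their
intersections are smooth over $\kappa_k$.

Let $\Delta$ be the dual complex of the geometric special fibre. Distinct
conjugate components of that fibre are disjoint. An element of $G_k$ that
stabilizes a cell therefore fixes it pointwise, and so fixed loci in $\Delta$ are
subcomplexes. By \cite{Ber}, there is a continuous $G_k$-equivariant map
$$
\rho:X^{\an}\longrightarrow \Delta .
$$
If $t_0,\dots ,t_r$ are local equations of the components through the reduction
of $x$, then $\rho(x)$ is the point of the corresponding cell with barycentric
coordinates $\log|t_i(x)|/\log|\pi|$. In particular, for $x\in X(k)$, the point
$\rho(x)$ is the vertex given by the component to which $x$ specializes.

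Let $K/k$ be a finite extension. Repeatedly blowing up components of the special
fibre turns $\mathcal X_{\OO_K}$ into a strictly semi-stable $\OO_K$-scheme, see
\cite[Proposition 2.2]{Har}. These blow-ups are toroidal, so they replace
$\Delta$ by a $G_K$-equivariant subdivision and do not change $\rho$.

\subsection{Denominators}
The next lemma is the argument of \cite{Voe,Voi1}, with the denominator made
explicit.

\begin{lemma}\label{lem:factorial}
Let $C$ be a smooth projective curve of genus $g$ over a field $k$, and let
$x_0,x_1\in C(k)$. Then $(g+1)!\cdot(x_1-x_0)^{\times (g+1)}=0$.
\end{lemma}

\begin{proof}
Put $n=g+1$. By Riemann--Roch, $nx_1$ is linearly equivalent to an effective
divisor that contains $x_0$. The two divisors define rationally equivalent
points of $\Sym^nC$. We pull back along the finite flat map $C^n\to \Sym^nC$ and
find that $n!\cdot(x_1,\dots ,x_1)$ is rationally equivalent to a zero-cycle $Z$,
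each point of which has some coordinate equal to $x_0$. Let $c_i:C^n\to C^n$
replace the $i$-th coordinate by $x_0$. The operator $\prod_i(1-c_{i\ast})$
annihilates $Z$ and sends $(x_1,\dots ,x_1)$ to $(x_1-x_0)^{\times n}$.
\end{proof}

\begin{lemma}\label{lem:all-primes}
A zero-cycle $z$ on a smooth projective variety is smash-nilpotent if and only if
it is smash-nilpotent modulo every prime.
\end{lemma}

\begin{proof}
Assume that $z$ is smash-nilpotent modulo every prime. Then $\deg z=0$. By
\cite{Voe,Voi1}, there are positive integers $a$ and $r$ with
$r\cdot z^{\times a}=0$. Applying the assumption to the prime factors of $r$, we
can write $z^{\times b}=r\cdot y$ for some $b$ and some $y$. Hence
$z^{\times (a+b)}=r\cdot z^{\times a}\times y=0$. The converse is clear.
\end{proof}

\section{Partial degree maps}

In this section, $k$ is a henselian valued field, $X$ is a projective $k$-scheme
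and $m\geq 2$.

\begin{definition}
An \emph{$m$-cut} of $X$ is a pair $(U,V)$ of disjoint $G_k$-stable open subsets
of $X^{\an}$ such that every finite $G_k$-orbit in
$W=X^{\an}\setminus(U\cup V)$ has cardinality divisible by $m$. For a zero-cycle
$z$ on $X$, we denote by $\deg_U(z)$ the degree of the part of $z_{\overline k}$
that lies in $U$.
\end{definition}

\begin{proposition}\label{prop:cut}
If $(U,V)$ is an $m$-cut of $X$, then $\deg_U$ induces a homomorphism
$\CH_0(X)\to \Z/m$.
\end{proposition}

\begin{proof}
Passing to the perfect closure changes neither $G_k$ nor $X^{\an}$, so we may
assume that $k$ is perfect. Rational equivalence is then generated by the images
of divisors of functions $f$ on smooth projective connected curves $D$ that map
to $X$. The preimage of an $m$-cut is an $m$-cut, because the cardinality of a
finite orbit is a multiple of that of its image. We may thus assume that $X=D$,
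and we have to show that $\deg_U(\operatorname{div}f)\equiv 0\bmod m$.

Choose $S$ and $\Sigma$ as in Section \ref{subsec:curves}. We add up
(\ref{eq:slope}) over all vertices in $U$. An edge with both ends in $U$ occurs
with both orientations, and the two slopes cancel. This gives
\begin{align}\label{eq:crossing}
-\deg_U(\operatorname{div}f)=\sum_{e\in E}\mu(e),
\end{align}
where $E$ is the set of oriented edges that start in $U$ and end outside of $U$.
The group $G_k$ acts on $E$, and $\mu$ is constant on orbits because $f$ is
defined over $k$.

Let $e\in E$. The closed edge $e$ is connected, it meets $U$, and it is not
contained in $U$. It therefore contains a point $\xi\in W$. The stabilizer of $e$
acts on $e$ by isometries that fix both ends, and so it fixes $\xi$. The orbit of
$\xi$ is thus finite, and its cardinality divides that of the orbit of $e$. Hence
every orbit in $E$ has cardinality divisible by $m$, and the right hand side of
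(\ref{eq:crossing}) is divisible by $m$.
\end{proof}

\begin{corollary}\label{cor:powers}
Let $(U,V)$ be an $m$-cut of $X$, and let $z$ be a zero-cycle on $X$ such that
$\deg_U(z)$ is prime to $m$. Then $z^{\times n}$ has order $m$ in $\CH_0(X^n)/m$
for every $n\geq 1$.
\end{corollary}

\begin{proof}
Let $p_i:(X^n)^{\an}\to X^{\an}$ be the projections and put
$$
U_n=\bigcap_ip_i^{-1}(U)\qquad\text{and}\qquad V_n=\bigcup_ip_i^{-1}(V).
$$
If $\xi\notin U_n\cup V_n$, then $p_i(\xi)\in W$ for some $i$. Hence $(U_n,V_n)$
is an $m$-cut of $X^n$. The homomorphism from Proposition \ref{prop:cut} sends
$z^{\times n}$ to $\deg_U(z)^n$, which generates $\Z/m$.
\end{proof}

\begin{corollary}\label{cor:fixed}
Let $k$, $X$, $\ell$, $H$ and $A$ be as in Theorem \ref{thm:criterion}. Let $F/k$
be an algebraic extension such that $G_F$ has image $H$ in $\Pi$. Then $\deg_A$
induces a homomorphism $\CH_0(X_F)\to \Z/\ell$, and a class with nonzero image is
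not smash-nilpotent modulo $\ell$.
\end{corollary}

\begin{proof}
Choose disjoint $H$-stable open neighbourhoods of $A$ and of
$\Delta^H\setminus A$ in $\Delta$, and let $U$ and $V$ be their preimages under
$\rho$. Every $H$-orbit in $\Delta\setminus \Delta^H$ has cardinality divisible
by $\ell$. It follows that $(U,V)$ is an $\ell$-cut of $X_F$, and that
$\deg_U\equiv \deg_A\bmod \ell$ on zero-cycles of $X_F$. We conclude by
Proposition \ref{prop:cut} and Corollary \ref{cor:powers}.
\end{proof}

\section{Norms on curves}\label{sec:curves}

In this section and the next one, $F$ is an algebraic extension of $\Q_p$ such
that $G_F$ is a nontrivial pro-$\ell$ group. We allow $\ell=p$. The letter $K$
denotes a subfield of $F$ that is finite over $\Q_p$.

Since $F$ has no nontrivial extension of degree prime to $\ell$, it contains the
$\ell$-th roots of unity, its residue field is infinite, and its value group is
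dense in $\R_{>0}$. For any projective $F$-variety $Y$, the group $N(Y)$ contains
all closed points of degree greater than one. It also contains
$\ell\cdot\CH_0(Y)$, because $F$ has an extension of degree $\ell$.

\begin{lemma}\label{lem:form}
For every real number $c<1$, there is a binary form $\Phi$ of degree $\ell$ over
$\OO_F$ such that $|\Phi(a,b)|>c$ for all $a,b\in F$ with $\max(|a|,|b|)=1$.
\end{lemma}

\begin{proof}
Let $\alpha\in \overline F$ have degree $\ell$ over $F$, and let
$\alpha'\neq\alpha$ be a conjugate. For $u\in F$, we have
$|\alpha-u|=|\alpha'-u|$ and hence $|\alpha-u|\geq |\alpha-\alpha'|$. The
distance $d$ from $\alpha$ to $F$ is therefore positive.

Fix $0<\eta<1$ with $\eta^{2\ell}>c$. Choose $u\in F$ with $\eta|\alpha-u|<d$.
As the value group is dense, there is some $\lambda\in F$ such that
$\beta=\lambda(\alpha-u)$ satisfies $\eta<|\beta|\leq 1$. The distance from
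$\beta$ to $F$ is $|\lambda|d>\eta^2$. Let $\Phi(a,b)$ be the norm of $a-\beta b$
from $F(\beta)$ to $F$, so that $|\Phi(a,b)|=|a-\beta b|^\ell$. This equals $1$
if $|b|<|a|=1$, and it exceeds $\eta^{2\ell}$ if $|b|=1$.
\end{proof}

For the rest of this section, $\mathcal D$ is a flat projective $\OO_K$-scheme.
We assume that its generic fibre $D$ is a smooth curve with $D(F)\neq \emptyset$,
and that its special fibre $D_0$ is a nodal curve, possibly reducible.

\begin{lemma}\label{lem:trivial}
If a line bundle $L$ on $\mathcal D$ is trivial on $D_0$, then its class in
$\CH_0(D_F)$ lies in $N(D_F)$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $K$. A high power of an ample line bundle on
$\mathcal D$ has two sections without common zeros, and these define a finite
morphism $f:\mathcal D\to \PP^1_{\OO_K}$. Choose $r>0$ such that
$M=f^\ast\OO(\ell r)$ satisfies $H^1(D_0,M)=0$. By Lemma \ref{lem:form}, there is
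a form $\Phi$ of degree $\ell$ such that $|\Phi(a,b)|^r>|\pi|$ for all
$a,b\in F$ with $\max(|a|,|b|)=1$. Put $\tau=f^\ast\Phi^r$, which is a section of
$M$ over $\OO_F$. For every $x\in \mathcal D(\OO_F)=D(F)$, the element
$x^\ast\tau$ is nonzero modulo $\pi$.

A trivialization of $L|_{D_0}$ identifies $M$ with $L\otimes M$ over
$\OO_F/\pi$. Since $H^1(D_0,L\otimes M)=0$, the formation of
$H^0(\mathcal D,L\otimes M)$ commutes with arbitrary base change. The reduction
of $\tau$ modulo $\pi$ therefore lifts to a section $\sigma$ of $L\otimes M$ over
$\OO_F$. Again, $x^\ast\sigma$ is nonzero modulo $\pi$ for all $x\in D(F)$.

Thus neither $\sigma$ nor $\tau$ vanishes at any $F$-point of $D$. In particular,
both sections are nonzero. The class of $L$ is represented by
$\operatorname{div}\sigma-\operatorname{div}\tau$. This divisor is supported on
closed points of degree greater than one, and so it lies in $N(D_F)$.
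\end{proof}

\begin{lemma}\label{lem:multidegree}
If a line bundle $L$ on $\mathcal D$ has degree zero on every geometric component
of $D_0$, then its class in $\CH_0(D_F)$ lies in $N(D_F)$.
\end{lemma}

\begin{proof}
We are free to replace $K$ by a finite unramified extension inside $F$. Every
line bundle on $D_0$ lifts to $\mathcal D$, because $D_0$ is a curve and $\OO_K$
is complete. The restriction $L_0=L|_{D_0}$ is a $\kappa_K$-point of the
semi-abelian variety $P=\Pic^0_{D_0}$, see \cite[\S 9.2]{BLR}. Points of $P$ over
finite fields are represented by line bundles, as the Brauer group of a finite
field vanishes.

Suppose first that $\kappa_F$ is algebraically closed. Then $P(\kappa_F)$ is
divisible. After enlarging $K$, there is thus a line bundle $M$ on $\mathcal D$
such that $L\otimes M^{-\ell}$ is trivial on $D_0$. The claim follows from Lemma
\ref{lem:trivial}.

Otherwise, $\kappa_F$ has an extension of degree $\ell$. After enlarging $K$, we
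may assume that the unramified extension $K'/K$ of degree $\ell$ is not contained
in $F$. The norm $P(\kappa_{K'})\to P(\kappa_K)$ is surjective by Lang's theorem.
There is thus a line bundle $M$ on $\mathcal D_{\OO_{K'}}$ such that
$L\otimes \Nm(M)^{-1}$ is trivial on $D_0$. Over $F$, the class of $\Nm(M)$ is a
norm from $FK'\neq F$. The claim follows again from Lemma \ref{lem:trivial}.
\end{proof}

\begin{lemma}\label{lem:edge}
Assume that $\mathcal D$ is strictly semi-stable. Let $x,y\in D(K)$ specialize to
geometrically irreducible components $Y$ and $Y'$ of $D_0$. If $Y=Y'$, or if
$Y\cap Y'$ contains a $\kappa_K$-point, then $x-y\in N(D_F)$.
\end{lemma}

\begin{proof}
If $Y=Y'$, we apply Lemma \ref{lem:multidegree} to the closure of $x-y$.

Otherwise, the completed local ring of $\mathcal D$ at the given point of
$Y\cap Y'$ is $\OO_K[[s,t]]/(st-\pi)$, where $Y=\{t=0\}$ and $Y'=\{s=0\}$. Its
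quotient by $t-s^{\ell-1}$ is $\OO_K[s]/(s^\ell-\pi)$. This defines a horizontal
divisor on $\mathcal D$ whose generic point $Q$ has residue field
$K(\pi^{1/\ell})$. The divisor meets $Y$ with multiplicity $\ell-1$, it meets
$Y'$ with multiplicity one, and it meets no other component. By Lemma
\ref{lem:multidegree},
$$
Q_F-(\ell-1)x-y\in N(D_F).
$$
Since $\ell x\in N(D_F)$, it remains to prove that $Q_F\in N(D_F)$.

If $\pi$ is not an $\ell$-th power in $F$, then $Q_F$ is a closed point of degree
$\ell$ and we are done. If $\pi=\varpi^\ell$ with $\varpi\in F$, then $Q_F$ is
the sum of the $\ell$ rational points $Q_\zeta$ given by $s=\zeta\varpi$, where
$\zeta^\ell=1$. Over the valuation ring of $K(\varpi,\mu_\ell)\subset F$, the
minimal resolution of $\mathcal D$ replaces the node $st=\varpi^\ell$ by a chain
of $\ell-1$ projective lines. All points $Q_\zeta$ specialize to the line with
coordinate $s/\varpi$. Lemma \ref{lem:multidegree}, applied to this resolution,
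gives $Q_\zeta-Q_1\in N(D_F)$. Hence $Q_F\equiv \ell Q_1\equiv 0$ modulo
$N(D_F)$.
\end{proof}

\section{Norms in arbitrary dimension}

We keep the notation $F$ and $K$ from Section \ref{sec:curves}. As $\kappa_F$ is
an infinite algebraic extension of a finite field, the Lang--Weil estimates show
that rational points are Zariski dense on every geometrically integral
$\kappa_F$-variety.

\begin{lemma}\label{lem:bertini}
Let $\mathcal X$ be a strictly semi-stable $\OO_K$-scheme whose generic fibre $X$
is a variety of dimension $d\geq 1$. Let $x,y\in X(K)$ specialize to
geometrically irreducible components $Y$ and $Y'$ of the special fibre. If
$Y=Y'$, or if $Y\cap Y'$ has a geometrically irreducible component, then
$x-y\in N(X_F)$.
\end{lemma}

\begin{proof}
We may replace $K$ by finite unramified extensions inside $F$, since these
preserve the assumptions. If $x$ and $y$ have the same reduction, we compare both
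of them with a lift of another rational point of $Y$ in the smooth locus of the
special fibre. We may therefore assume that the reductions $\overline x$ and
$\overline y$ are distinct. If $Y\neq Y'$, we choose a rational point $q$ on the
given component of $Y\cap Y'$ that lies on no third component.

Suppose that $d\geq 2$, and embed $\mathcal X$ into a projective space. By
Bertini's theorem over the infinite field $\kappa_F$, there is a hypersurface of
large degree through $\overline x$, $\overline y$ and $q$ that is transversal to
all strata of the special fibre. As $\overline x\neq\overline y$, it lifts to a
hypersurface over $\OO_K$ that contains $x$ and $y$. The intersection of this
lift with $\mathcal X$ is strictly semi-stable, cf.\ \cite[\S 1]{JS}. Its
intersections with $X$, $Y$ and $Y'$ are smooth ample divisors on varieties of
dimension at least two, and so they are geometrically irreducible.

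After $d-1$ such steps, we reach a relative curve through $x$, $y$ and $q$ to
which Lemma \ref{lem:edge} applies. The lemma follows by pushing forward to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
We may assume that $\dim X\geq 1$. By Corollary \ref{cor:fixed}, each $\deg_A$ is
well-defined modulo $\ell$ on $\CH_0(X_F)$. Since $G_F$ fixes $A$, we have
$\deg_A(\Nm u)=[F':F]\cdot \deg_A(u)$ for any zero-cycle $u$ over a finite
extension $F'$. The map in the theorem is therefore well-defined.

Every component $A$ of $\Delta^H$ contains a vertex. This vertex corresponds to a
geometrically irreducible component of the special fibre over $\kappa_F$. A
general rational point of that component lifts to a point $x\in X(F)$ with
$\rho(x)\in A$. This proves surjectivity.

The group $\CH_0(X_F)/N(X_F)$ is annihilated by $\ell$ and generated by rational
points, and $\rho$ sends rational points to $\Delta^H$. For injectivity, it thus
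suffices to show that $x-y\in N(X_F)$ whenever $x,y\in X(F)$ are sent to the same
component of $\Delta^H$.

Choose a finite extension $K/k$ inside $F$ such that $x,y\in X(K)$ and such that
$G_K$ has image $H$ in $\Pi$. Take the strictly semi-stable model over $\OO_K$
from Section \ref{subsec:dual}. In the corresponding subdivision of $\Delta$, the
points $\rho(x)$ and $\rho(y)$ are vertices, and they are joined by a path of
edges that are fixed by $G_K$. The vertices and edges of this path correspond to
geometrically irreducible strata. After an unramified extension of $K$ inside
$F$, every vertex of the path is the image of a $K$-point. We conclude by
applying Lemma \ref{lem:bertini} to each step of the path, or directly to $x$ and
$y$ if $\rho(x)=\rho(y)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:generic} and
\ref{thm:criterion}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
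Let $\pi\in k$ be a uniformizer and let $\widehat k$ be the completion of $k$.
The polynomial $h(x)=x^m-\pi x-\pi$ is Eisenstein and has nonzero derivative. It
thus has $m$ distinct roots, and $G_{\widehat k}$ permutes them transitively. Let
$\delta\leq 1$ be the minimal distance between two of the roots.

For $\varepsilon\in k$, let $C_\varepsilon\subset \PP^1\times \PP^1$ be the curve
of bidegree $(m,2)$ with affine equation
\begin{align}\label{eq:curve}
h(x)\,w=\varepsilon\,(1+x^mw^2).
\end{align}
The curve $C_0$ is nodal. Its nodes are the points with $h(x)=0$ and
$w\in\{0,\infty\}$, and the homogenization of $1+x^mw^2$ does not vanish at any
of them. The pencil therefore smooths all nodes, and $C_\varepsilon$ is smooth
for all but finitely many $\varepsilon$. We fix $\varepsilon$ with
$0<|\varepsilon|<\delta^m$ such that $C=C_\varepsilon$ is smooth. Then $C$ is
geometrically connected of genus $m-1$, and it contains the $k$-points
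$x_0=(0,\infty)$ and $x_1=(\infty,0)$.

We claim that $U=\{|w|<1\}$ and $V=\{|w|>1\}$ form an $m$-cut of
$C_{\widehat k}$. Let $\xi\in C^{\an}$ be a point with $|w|=1$. Then
$x\neq \infty$ at $\xi$, and (\ref{eq:curve}) gives
$$
|h(x)|\leq |\varepsilon|\cdot\max(1,|x|)^m .
$$
If $|x|>1$, then $|h(x)|=|x|^m$, which is impossible. Hence $|h(x)|<\delta^m$, and
so $|x-\alpha|<\delta$ at $\xi$ for some root $\alpha$ of $h$. This root is
unique by the choice of $\delta$. We obtain a $G_{\widehat k}$-equivariant map
from $\{|w|=1\}$ to the set of roots of $h$, which proves the claim.

Since $\deg_U(x_1-x_0)=1$, Corollary \ref{cor:powers} shows that
$(x_1-x_0)^{\times n}$ has order $m$ in $\CH_0(C^n_{\widehat k})/m$. The same
then holds in $\CH_0(C^n)/m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
An infinite finitely generated field admits a discrete valuation, so Theorem
\ref{thm:main} applies.

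The case of a finite field $k$ is known, and we recall the argument. By
\cite{ACV}, an algebraically trivial cycle over a perfect field is the image,
under a correspondence, of a difference $z$ of two rational points on a smooth
projective curve. It suffices to treat $z$. We have $rz=0$ for some $r>0$, and
$z_{k'}=ry$ for some zero-cycle $y$ over a finite extension $k'$. By Lang's
theorem, $z=\Nm(u)$ for some zero-cycle $u$ over $k'$. By
(\ref{eq:projection}), $z\times z=r\cdot\Nm(u\times y)$, and so
$z^{\times 3}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The order divides $(g+1)!$ by Lemma \ref{lem:factorial}. We show that it is
divisible by every integer $m$ with $2\leq m\leq g+1$.

The field $\kappa=k_0(t)$ has a separable extension of degree $m$. We glue two
copies $Y_0$ and $Y_1$ of $\PP^1_\kappa$ along a closed point with that residue
field, and we mark a rational point $x_i$ on $Y_i$. If $m\leq g$, we also attach
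a smooth pointed curve of genus $g-m+1$ at another rational point of $Y_0$. The
result is a stable two-pointed curve of genus $g$ over $\kappa$.

By \cite{Knu}, the base of its universal deformation is a power series ring
$\kappa[[t_1,\dots ,t_{3g-1}]]$, and the smoothing parameters of the geometric
nodes have order one. Let $k$ be the completion of the fraction field of this
ring with respect to the order of vanishing at the closed point. Then
$\kappa_k$ is purely transcendental over $\kappa$, and we obtain a strictly
semi-stable curve over $\OO_k$. The deformation space is flat over the moduli
stack, so the generic fibre of this curve is a base change of $(C,x_0,x_1)$.

In the dual graph, the vertices $Y_0$ and $Y_1$ are joined by $m$ edges, which
$G_k$ permutes transitively. The complement of the midpoints of these edges has
two connected components. Their preimages under $\rho$ form an $m$-cut that
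separates $x_1$ from $x_0$. By Corollary \ref{cor:powers}, the order of
$(x_1-x_0)^{\times n}$ is divisible by $m$ over $k$, and hence over
$k_0(M_{g,2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $H\subset \Pi$ be an $\ell$-subgroup. We apply Corollary \ref{cor:fixed} to
the fixed field of the preimage of $H$ in $G_k$, and we find that
(\ref{item:nil}) implies (\ref{item:deg}).

Assume now that (\ref{item:deg}) holds and that (\ref{item:nil}) fails. Chow
groups commute with filtered unions of ground fields. By Zorn's lemma, there is
thus a subextension $F$ of $\overline k/k$ that is maximal with the property that
$z_F$ is not smash-nilpotent modulo $\ell$.

If $F'/F$ is a finite extension of degree prime to $\ell$, then the map
$\CH_0(X^n_F)/\ell\to \CH_0(X^n_{F'})/\ell$ is injective for all $n$. Maximality
forces $F'=F$, and so $G_F$ is a pro-$\ell$ group. The case $H=1$ of
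(\ref{item:deg}) says that $\ell$ divides $\deg z$. Since the group of
zero-cycles of degree zero over $\overline k$ is divisible, $z_{\overline k}$ is
divisible by $\ell$. Hence $F\neq \overline k$.

Theorem \ref{thm:norms} and (\ref{item:deg}) now show that
$z_F=\sum_i\Nm(u_i)$, where the $u_i$ are finitely many zero-cycles over finite
extensions $F_i\neq F$. By maximality of $F$, there is some $n$ such that
$z_{F_i}^{\times n}$ is divisible by $\ell$ for all $i$. By
(\ref{eq:projection}), the class
$$
z_F^{\times (n+1)}=\sum_i\Nm\left(u_i\times z_{F_i}^{\times n}\right)
$$
is divisible by $\ell$, which is a contradiction. The last assertion of the
theorem follows from Lemma \ref{lem:all-primes}.
\end{proof}

\begin{remark}
Three questions are not settled here. We do not know the exact order in Theorem
\ref{thm:generic} for $g\geq 3$. We have no analogue of Theorem
\ref{thm:criterion} over number fields, or without the assumption on the
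reduction. Finally, our results concern exterior powers. They do not decide
whether an algebraically trivial self-correspondence over an arbitrary field is
integrally nilpotent under composition.
\end{remark}

\end{document}
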